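\documentclass[12pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Zp}{\mathbb{Z}_p}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\At}{\widetilde{A}}
\newcommand{\at}{\widetilde{\alpha}}
\newcommand{\pc}[1]{{#1}^{\wedge}_p}
\newcommand{\tr}{\mathrm{tr}}

\begin{document}

\title[The $p$-completed Segal conjecture]{A short proof of the Segal conjecture for $p$-completed classifying spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a finite group and $K$ a compact Lie group. Starting from the Segal conjecture for $p$-groups, Ragnarsson identified $\{\pc{BG},BK\}$ with the $p$-adic completion of the reduced Burnside module of $(G,K)$-bundles with $p$-group isotropy. We give a short proof from the same starting point. It rests on the operation of multiplying a bundle by the set $G/S$, where $S$ is a Sylow $p$-subgroup, and needs no filtration, double coset formula, fixed-point count or equivariant spectrum.
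\end{abstract}

\maketitle

\section*{Introduction}

The Segal conjecture is the counterpart in stable cohomotopy of Atiyah's completion theorem \cite{At}. It says that, for a finite group $G$, the ring $\pi^0_S(BG_+)$ is obtained by completing the Burnside ring at its augmentation ideal $I(G)$. Carlsson \cite{Car} proved it, building on work of Adams--Gunawardena--Miller \cite{AGM} and May--McClure \cite{MM}.

More generally, finite principal $(G,K)$-bundles give rise to stable maps, and hence to a homomorphism
\[
 \alpha\colon A(G,K)\longrightarrow\{BG_+,BK_+\}
\]
on their Grothendieck group. This too is an $I(G)$-adic completion, by Lewis--May--McClure \cite{LMM} for finite $K$ and by May--Snaith--Zelewski \cite{MSZ} for compact Lie groups $K$. Dividing out the product bundles leaves a map $\at\colon\At(G,K)\to\{BG,BK\}$, which is a $p$-adic completion when $G$ is a $p$-group \cite{MM}.

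Ragnarsson \cite{R07} found the form this last statement takes for an arbitrary finite group. Write $\At_p(G,K)\subseteq\At(G,K)$ for the span of the bundles with $p$-group isotropy, and $\iota_p$ for the inclusion of $\pc{BG}$ as a stable summand of $BG$. The following is Theorem \ref{thm:main} below.

\begin{maintheorem}[Ragnarsson]\label{A}
If $G$ is a finite group and $K$ is a compact Lie group, then
\[
 \iota_p^*\circ\at\colon\At_p(G,K)\longrightarrow\{\pc{BG},BK\}
\]
exhibits its target as the $p$-adic completion of its source.
\end{maintheorem}

Taking all primes together yields Corollary \ref{cor:sum}, which reads as follows.

\begin{maintheorem}[Ragnarsson]\label{B}
With $G$ and $K$ as above, $\at$ induces an isomorphism
\[
 \bigoplus_p\pc{\At_p(G,K)}\xrightarrow{\ \cong\ }\{BG,BK\}.
\]
\end{maintheorem}

The content of Theorem \ref{A} is the passage from a Sylow $p$-subgroup $S$ to $G$, and this is what we simplify. As in \cite{R07}, the classical Segal conjecture for the $p$-group $S$ is taken as known. We do not use the Segal conjecture for $G$.

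The argument can be told in full in a few lines. Let $\mu$ be multiplication by the set $G/S$, acting on bundles for $G$ and for $S$, and complete all modules at $p$. On stable maps $\mu$ corresponds to a covering of degree prime to $p$, so it is invertible. By the Segal conjecture it is therefore invertible on $\pc{\At(S,K)}$. Induction maps this module onto $\pc{\At_p(G,K)}$ and commutes with $\mu$. Thus $\mu$ is surjective on $\pc{\At_p(G,K)}$, and so bijective. But for $G$ the operation $\mu$ is restriction to $S$ followed by induction. Hence the completed map for $G$ is a retract of the one for $S$, and is an isomorphism.

There are two earlier proofs of Theorem \ref{A}. The original one \cite[\S\S2--3]{R07} composes induction and restriction in the other order, and determines the image of the resulting endomorphism of $\pc{A(S,K)}$. For this it filters the module by subconjugacy, shows by the double coset formula that the filtration is preserved, detects leading terms with an augmentation, and extracts a basis. None of these steps is needed here. The second proof \cite{R11} obtains more, namely a splitting of the whole mapping spectrum, by means of completions of $G$-spectra, geometric fixed points and the tom Dieck splitting. For finite $K$ the group of stable maps can also be described through the characteristic idempotents of fusion systems; see \cite{R06,RSS}.

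Our tools are classical. The transfer argument for surjectivity is the one in \cite{R07}, whose notation we largely keep. The use of Frobenius reciprocity belongs to the induction theory of Green \cite{Gr} and Dress \cite{Dr}, which May and McClure \cite{MM} applied to the Segal conjecture. The closest relatives of Proposition \ref{prop:invertible} are the invertibility of $G/S$ in the $p$-isotropy part of the $p$-local Burnside ring, which enters Reeh's comparison with the Burnside ring of a fusion system \cite[\S4.1]{Re}, and the invertibility of the biset $G$ over its fusion system used by Reeh--Schlank--Stapleton \cite{RSS}. The point of this note is that the invertibility required for Theorem \ref{A} can be read off from the Segal conjecture for $S$, with no calculation in a Burnside module.

Section \ref{sec:prelim} fixes notation and states the standard facts we use. Section \ref{sec:mult} treats the operation $\mu$, and Section \ref{sec:segal} proves the two theorems. Section \ref{sec:decomp} describes the projection onto the $p$-isotropy summand and establishes naturality.

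\section{Preliminaries}\label{sec:prelim}

Throughout, $p$ is a prime, $G$ and $H$ are finite groups, and $K$ is a compact Lie group. We put $\BB K=\Sigma^\infty BK$ and $\BB_+K=\Sigma^\infty BK_+$, and braces denote homotopy classes of stable maps. The $p$-adic completion of an abelian group $M$ is $\pc{M}=\varprojlim M/p^nM$. It equals $M\otimes\Zp$ if $M$ is finitely generated.

\subsection{Completion of $\BB G$}\label{sub:completion}
A map of connective spectra that is an isomorphism in mod $p$ homology becomes an equivalence upon $p$-completion \cite{Bou}. The completion maps give an equivalence
\begin{equation}\label{eq:split}
 \BB G\simeq\bigvee_q \BB G^{\wedge}_q ,
\end{equation}
in which only the primes $q$ dividing $|G|$ contribute, and one has $\pc{\BB G}\simeq\Sigma^\infty(\pc{BG})$; see \cite[\S2]{RSS}. Since completion is natural, the inclusions $\iota_p\colon\pc{\BB G}\to\BB G$ satisfy $v\circ\iota_p=\iota_p\circ\pc{v}$ for every map $v\colon\BB H\to\BB G$. If $G$ is a $p$-group, $\iota_p$ is an equivalence.

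\subsection{Transfers}\label{sub:transfer}
A finite covering has a stable transfer map. Transfers are additive, transitive and natural for pullbacks of coverings, and the transfer of an $n$-sheeted covering followed by its projection induces multiplication by $n$ in homology \cite[Chapter 4]{Ad}. For a subgroup $i\colon H\hookrightarrow G$ we write $\tr_H\colon\BB_+G\to\BB_+H$ for the transfer of $BH\to BG$.

Under the splittings $\BB_+K\simeq\BB K\vee\Sph$, a map $\BB_+G\to\BB_+K$ has a component $\BB G\to\BB K$, its \emph{reduction}. The component $\Sph\to\BB K$ is zero because $BK$ is connected, and so reduction respects composition. We keep the name $\tr_H$ for the reduced transfer. Then $\BB i\circ\tr_H$ induces multiplication by $[G:H]$ on $H_*(\BB G)$.

\subsection{Burnside modules}
By a \emph{$(G,K)$-bundle} we mean a $(K\times G)$-space that is a finite disjoint union of free $K$-orbits. Its \emph{base} is the finite $G$-set $K\backslash X$. The transitive bundles are the spaces
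\[
 (K\times G)/\{(\varphi(h),h)\mid h\in H\}
\]
for subgroups $H\le G$ and homomorphisms $\varphi\colon H\to K$. Their isomorphism classes $[H,\varphi]$ correspond to the conjugacy classes of pairs $(H,\varphi)$, and form a basis of the Grothendieck group $A(G,K)$. This basis is finite, since $\operatorname{Hom}(H,K)$ is compact and nearby homomorphisms are conjugate \cite[\S38]{CF}.

The reduced module $\At(G,K)$ is the quotient of $A(G,K)$ by the \emph{product bundles} $K\times Y$, where $Y$ is a finite $G$-set. Equivalently, one divides out the $[H,\varphi]$ with $\varphi$ trivial. The classes $[P,\varphi]$ with $P$ a $p$-group span direct summands $A_p(G,K)\subseteq A(G,K)$ and $\At_p(G,K)\subseteq\At(G,K)$.

\subsection{The Segal conjecture for $p$-groups}
For a $(G,K)$-bundle $X$, the stable map $\alpha(X)\colon\BB_+G\to\BB_+K$ is the transfer of the covering
\[
 EG\times_G(K\backslash X)\longrightarrow BG,
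\]
followed by the map classifying the principal $K$-bundle $EG\times_GX$. Thus $\alpha([H,\varphi])=\BB_+\varphi\circ\tr_H$. The reduction of this map is zero when $\varphi$ is trivial, which gives $\at\colon\At(G,K)\to\{BG,BK\}$. The following is the only deep result we use.

\begin{theorem}[Segal conjecture \cite{Car,LMM,MM,MSZ}]\label{thm:segal}
If $S$ is a finite $p$-group and $K$ is a compact Lie group, then $\at\colon\At(S,K)\to\{BS,BK\}$ is a $p$-adic completion.
\end{theorem}

\subsection{Restriction and induction}\label{sub:resind}
With $K$ fixed, we abbreviate
\[
 E(G)=\{\pc{BG},BK\},\qquad \beta_G=\iota_p^*\circ\at\colon\At(G,K)\longrightarrow E(G).
\]
For $i\colon H\hookrightarrow G$, let $\Gamma^G_H$ be restriction of bundles from $G$ to $H$, and let $\Phi^G_H$ be induction, $X\mapsto G\times_HX$. Both preserve product bundles, so they pass to the reduced modules. We use the same symbols for the maps between $E(G)$ and $E(H)$ given by
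\[
 \Gamma^G_H(f)=f\circ\pc{(\BB i)},\qquad \Phi^G_H(f)=f\circ\pc{(\tr_H)}.
\]
Naturality of the transfer for pullbacks gives $\alpha(\Gamma^G_HX)=\alpha(X)\circ\BB_+i$, and transitivity gives $\alpha(\Phi^G_HX)=\alpha(X)\circ\tr_H$. After reducing and composing with $\iota_p$, these become
\begin{equation}\label{eq:commute}
 \beta_H\,\Gamma^G_H=\Gamma^G_H\,\beta_G,\qquad \beta_G\,\Phi^G_H=\Phi^G_H\,\beta_H.
\end{equation}

\section{Multiplication by $G/S$}\label{sec:mult}

For a finite $H$-set $Z\cong\coprod_jH/H_j$, consider the operation
\[
 \mu_Z=\sum_j\Phi^H_{H_j}\Gamma^H_{H_j}
\]
on $\At(H,K)$ and on $E(H)$. It commutes with $\beta_H$ by \eqref{eq:commute}.

\begin{lemma}\label{lem:mu}
\leavevmode
\begin{itemize}
\item[(a)] On $\At(H,K)$, the operation $\mu_Z$ sends a bundle $X$ to $Z\times X$, with $H$ acting diagonally.
\item[(b)] On $E(H)$, it is an automorphism if $p$ does not divide $|Z|$.
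\end{itemize}
\end{lemma}

\begin{proof}
For (a), the map $[h,x]\mapsto(hH_j,hx)$ is an isomorphism of bundles $H\times_{H_j}X\to H/H_j\times X$. For (b), $\mu_Z$ is precomposition with the $p$-completion of $\sum_j\BB i_j\circ\tr_{H_j}$, where $i_j$ is the inclusion of $H_j$. This self-map of $\BB H$ multiplies homology by $\sum_j[H:H_j]=|Z|$, so its $p$-completion is an equivalence.
\end{proof}

Now choose a Sylow $p$-subgroup $S$ of $G$, and write $\Phi=\Phi^G_S$ and $\Gamma=\Gamma^G_S$. Let $\mu$ denote $\mu_{G/S}$, both for $G$ and for $S$; in the second case $G/S$ is regarded as an $S$-set. For $G$ we have $\mu=\Phi\Gamma$.

By Lemma \ref{lem:mu}(b), the composite
\begin{equation}\label{eq:retract}
 E(G)\xrightarrow{\ \Gamma\ }E(S)\xrightarrow{\ \Phi\ }E(G)
\end{equation}
is bijective. The group $E(S)$ is $p$-adically complete by Theorem \ref{thm:segal}, hence so is its retract $E(G)$. Put
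\[
 M(S)=\pc{\At(S,K)},\qquad M(G)=\pc{\At(G,K)},\qquad M_p(G)=\pc{\At_p(G,K)}.
\]
Then $\beta_S$ and $\beta_G$ extend uniquely to $\Zp$-linear maps on $M(S)$ and $M(G)$. By functoriality of completion these still commute with $\Phi$, $\Gamma$ and $\mu$. Theorem \ref{thm:segal} says that $\beta_S\colon M(S)\to E(S)$ is an isomorphism.

\begin{proposition}\label{prop:invertible}
We have $M_p(G)=\Phi M(S)$, and $\mu=\Phi\Gamma$ restricts to an automorphism of this module.
\end{proposition}

\begin{proof}
Induction sends the class $[P,\varphi]$ for $S$ to the class $[P,\varphi]$ for $G$. The first claim therefore follows from Sylow's theorem.

By Lemma \ref{lem:mu}(b), $\mu$ is bijective on $E(S)$. It commutes with the isomorphism $\beta_S$, so $\mu M(S)=M(S)$. For an $(S,K)$-bundle $X$ there is an isomorphism
\[
 G\times_S(G/S\times X)\xrightarrow{\ \cong\ }G/S\times(G\times_SX),\qquad [g,(z,x)]\longmapsto(gz,[g,x]),
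\]
so $\Phi\mu=\mu\Phi$ by Lemma \ref{lem:mu}(a). It follows that
\[
 \mu M_p(G)=\mu\Phi M(S)=\Phi\mu M(S)=\Phi M(S)=M_p(G).
\]
A surjective endomorphism of a free $\Zp$-module of finite rank is bijective.
\end{proof}

\begin{remark}
On $M(S)$, the operation $\mu$ is different from the operation $\Gamma\Phi$ analysed in \cite[\S2]{R07}. For instance, let $G=\Sigma_3$, $p=3$ and $S=K=C_3$. In the basis given by the two automorphisms of $C_3$,
\[
 \Gamma\Phi=\begin{pmatrix}1&1\\1&1\end{pmatrix},\qquad \mu=\begin{pmatrix}2&0\\0&2\end{pmatrix}.
\]
The two operations always agree after composing with $\Phi$. Replacing the first by the second, which is invertible, is what removes the need to compute an image.
\end{remark}

\section{The $p$-completed Segal conjecture}\label{sec:segal}

We can now prove Theorems \ref{A} and \ref{B}.

\begin{theorem}\label{thm:main}
For every finite group $G$ and compact Lie group $K$,
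\[
 \beta_G\colon\pc{\At_p(G,K)}\longrightarrow\{\pc{BG},BK\}
\]
is an isomorphism of $\Zp$-modules. Its inverse is $\mu^{-1}\Phi\beta_S^{-1}\Gamma$, where $\mu^{-1}$ is the inverse of $\mu$ on $M_p(G)$.
\end{theorem}

\begin{proof}
The proposed inverse is defined by Proposition \ref{prop:invertible}. For $x\in M_p(G)$, equation \eqref{eq:commute} gives
\[
 \mu^{-1}\Phi\beta_S^{-1}\Gamma\beta_G(x)=\mu^{-1}\Phi\Gamma(x)=x,
\]
so it is a left inverse. Moreover $\Phi\colon E(S)\to E(G)$ is onto, because \eqref{eq:retract} is bijective. Hence
\[
 \beta_GM_p(G)=\beta_G\Phi M(S)=\Phi\beta_SM(S)=\Phi E(S)=E(G).\qedhere
\]
\end{proof}

\begin{corollary}\label{cor:sum}
The maps of Theorem \ref{thm:main}, for all primes $q$, add up to an isomorphism
\[
 \bigoplus_q\At_q(G,K)^{\wedge}_q\xrightarrow{\ \cong\ }\{BG,BK\}.
\]
\end{corollary}

\begin{proof}
By \eqref{eq:split}, the target is the direct sum of the groups $\{BG^{\wedge}_q,BK\}$.
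\end{proof}

\section{Decomposition and naturality}\label{sec:decomp}

The isomorphism of Theorem \ref{thm:main} is also natural, as stated in \cite{R07}. This needs a word of explanation in the variable $G$, because pullback along a homomorphism such as $C_p\times C_q\to C_p$, with $q\ne p$, does not preserve $p$-group isotropy. One has to project back to $M_p$, and Proposition \ref{prop:invertible} supplies the projection. Since $\mu=\Phi\Gamma$ carries all of $M(G)$ into $M_p(G)$, we may define
\[
 \pi_p\colon M(G)\xrightarrow{\ \mu\ }M_p(G)\xrightarrow{\ \mu^{-1}\ }M_p(G).
\]
This map is the identity on $M_p(G)$. It is independent of the choice of $S$, as the isomorphism class of the $G$-set $G/S$ is.

\begin{proposition}\label{prop:projection}
On $M(G)$ we have $\beta_G\pi_p=\beta_G$ and $\ker\pi_p=\ker\beta_G=\ker\Gamma$. In particular, $M(G)=M_p(G)\oplus\ker\Gamma$.
\end{proposition}

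\begin{proof}
From $\mu\pi_p=\mu$ we get $\mu\beta_G\pi_p=\mu\beta_G$, and $\mu$ is injective on $E(G)$. This proves the first identity. The kernels agree because
\[
 \Gamma x=0\ \Longrightarrow\ \pi_px=0\ \Longrightarrow\ \beta_Gx=0\ \Longrightarrow\ \Gamma x=\beta_S^{-1}\Gamma\beta_Gx=0.\qedhere
\]
\end{proof}

For a finite group $G'$, recall the composition pairing
\[
 A(G,K)\times A(G',G)\longrightarrow A(G',K),\qquad X\circ Y=G\backslash(X\times Y).
\]
Composing with $[H,\varphi]\in A(G',G)$ amounts to pulling back along $\varphi$ and then inducing from $H$ to $G'$. So the two properties of the transfer used in Section \ref{sub:resind} give $\alpha(X\circ Y)=\alpha(X)\circ\alpha(Y)$. If either factor is a product bundle then so is $X\circ Y$, and the pairing descends to the reduced modules. Finally, the base of $X\circ Y$ maps equivariantly to the base of $Y$, so $X\circ Y$ has $p$-group isotropy whenever $Y$ does.

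\begin{corollary}\label{cor:natural}
The isomorphism of Theorem \ref{thm:main} is natural in $G$ and in finite $K$, for homomorphisms and transfers alike. Precisely, let $x\in\pc{\At_p(G,K)}$.
\begin{itemize}
\item[(a)] If $y\in A(G',G)$, then $\beta_{G'}(\pi_p(x\circ y))=\beta_G(x)\circ\pc{\at(y)}$. For $y\in A_p(G',G)$ the projection $\pi_p$ may be omitted.
\item[(b)] If $K$ is finite, $K'$ is a compact Lie group and $z\in A(K,K')$, then $z\circ x\in\pc{\At_p(G,K')}$ and $\beta_G(z\circ x)=\at(z)\circ\beta_G(x)$.
\end{itemize}
\end{corollary}

\begin{proof}
By $\Zp$-linearity we may take $x\in\At_p(G,K)$. The formulas then hold because $\at$ respects composition, $\iota_p$ is natural, and $\beta_{G'}\pi_p=\beta_{G'}$. The claims about isotropy were noted above.
\end{proof}

\begin{remark}
The target $\BB K$ may be replaced by $\pc{(\BB K)}$ in Theorem \ref{thm:main}. Indeed, $p$ acts invertibly on the fibre of $\BB K\to\pc{(\BB K)}$, while $\pc{\BB G}$ becomes trivial when $p$ is inverted, so every map from $\pc{\BB G}$ to a suspension of that fibre is null. In particular, on finite groups the modules $\pc{\At_p(G,K)}$ form a $\Zp$-linear category, and $\at$ identifies it with the category of stable maps between $p$-completed classifying spaces.
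\end{remark}

\begin{thebibliography}{99}

\bibitem{Ad} J.~F. Adams, \emph{Infinite loop spaces}, Ann. of Math. Studies 90, Princeton Univ. Press, 1978.

\bibitem{AGM} J.~F. Adams, J.~H. Gunawardena and H. Miller, \emph{The Segal conjecture for elementary abelian $p$-groups}, Topology 24 (1985), 435--460.

\bibitem{At} M.~F. Atiyah, \emph{Characters and cohomology of finite groups}, Publ. Math. IH\'ES 9 (1961), 23--64.

\bibitem{Bou} A.~K. Bousfield, \emph{The localization of spectra with respect to homology}, Topology 18 (1979), 257--281.

\bibitem{Car} G. Carlsson, \emph{Equivariant stable homotopy and Segal's Burnside ring conjecture}, Ann. of Math. 120 (1984), 189--224.

\bibitem{CF} P.~E. Conner and E.~E. Floyd, \emph{Differentiable periodic maps}, Springer, 1964.

\bibitem{Dr} A.~W.~M. Dress, \emph{Contributions to the theory of induced representations}, in: Algebraic $K$-theory II, Lecture Notes in Math. 342, Springer, 1973, 183--240.

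\bibitem{Gr} J.~A. Green, \emph{Axiomatic representation theory for finite groups}, J. Pure Appl. Algebra 1 (1971), 41--77.

\bibitem{LMM} L.~G. Lewis, J.~P. May and J.~E. McClure, \emph{Classifying $G$-spaces and the Segal conjecture}, in: Current trends in algebraic topology, Part 2, CMS Conf. Proc. 2, Amer. Math. Soc., 1982, 165--179.

\bibitem{MM} J.~P. May and J.~E. McClure, \emph{A reduction of the Segal conjecture}, in: Current trends in algebraic topology, Part 2, CMS Conf. Proc. 2, Amer. Math. Soc., 1982, 209--222.

\bibitem{MSZ} J.~P. May, V.~P. Snaith and P. Zelewski, \emph{A further generalization of the Segal conjecture}, Quart. J. Math. Oxford 40 (1989), 457--473.

\bibitem{R06} K. Ragnarsson, \emph{Classifying spectra of saturated fusion systems}, Algebr. Geom. Topol. 6 (2006), 195--252; arXiv:math/0502092.

\bibitem{R07} K. Ragnarsson, \emph{A Segal conjecture for $p$-completed classifying spaces}, Adv. Math. 215 (2007), 540--568; arXiv:math/0503067.

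\bibitem{R11} K. Ragnarsson, \emph{Completion of $G$-spectra and stable maps between classifying spaces}, Adv. Math. 227 (2011), 1539--1561; arXiv:1001.0771.

\bibitem{Re} S.~P. Reeh, \emph{Transfer and characteristic idempotents for saturated fusion systems}, Adv. Math. 289 (2016), 161--211; arXiv:1306.4162.

\bibitem{RSS} S.~P. Reeh, T.~M. Schlank and N. Stapleton, \emph{A formula for $p$-completion by way of the Segal conjecture}, arXiv:1704.00271.

\end{thebibliography}

\end{document}
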